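\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}

\title[Sharp Liouville theorems for biharmonic maps]{Sharp Liouville theorems for biharmonic maps into geodesic balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how small the image of a non-constant biharmonic map from a closed manifold can be. In the unit sphere, and in every simply connected compact symmetric space of maximal curvature $1$, it cannot lie in an open ball of radius $\pi/4$. This radius is optimal, and for the sphere we classify the maps into the closed ball. For arbitrary targets of sectional curvature at most $1$, we show that the optimal radius is the smaller number $\arctan(\sqrt3/2)$. Thus the sphere, which is the extremal target for harmonic maps, is not extremal for biharmonic maps.
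\end{abstract}

\maketitle

\section{Introduction}

Let $\phi:(M,g)\to(N,h)$ be a smooth map with tension field $\tau=\tau(\phi)=\Tr\nabla d\phi$. The linearization of $\tau$ at $\phi$ is the Jacobi operator
$$
\J_\phi V=\Tr\nabla^2V+\Tr R^N(V,d\phi)d\phi ,
$$
and the critical points of the bienergy $\int_M|\tau|^2dv_g$, the \emph{biharmonic} maps, are the solutions of
\begin{equation}\label{bih}
\J_\phi\,\tau(\phi)=0 .
\end{equation}
A solution is \emph{proper} if it is not harmonic. Throughout, manifolds are connected, $\Delta=\dv\grad$, and $K$ denotes the sectional curvature of the target.

The basic obstruction to proper solutions is Jiang's theorem \cite{Ji}: there are none when $M$ is closed and $K\le0$. It has been extended to complete domains under integrability conditions \cite{BFO,NUG,Lu}. Branding and Luo \cite{BL} allow positive curvature, provided that the domain satisfies a Sobolev inequality and $d\phi$ has small norm. In the other direction, examples can be produced by fixing a map and deforming one of the metrics \cite{BK}. In this way Baird and Ou \cite{BO} obtained infinitely many proper biharmonic conformal maps on the $4$-sphere, and they observed that, by Jiang's theorem, their targets must be positively curved somewhere.

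This raises the question of how much positive curvature a proper biharmonic map needs. For harmonic maps the corresponding question has a classical answer. Let $N$ be a geodesic ball on which $K\le 1$, within the injectivity radius of its centre. If the radius is less than $\pi/2$, every harmonic map from a closed manifold into $N$ is constant \cite{Go}. The equator of the sphere shows that this bound is sharp, and such balls are the setting of the existence and uniqueness theory of Hildebrandt, Kaul and Widman \cite{HKW} and of J\"ager and Kaul \cite{JK}. The proof is an application of the maximum principle, which fails for biharmonic maps (see \cite{MR}). For spherical targets there are rigidity results for biharmonic maps with values in a small hypersphere \cite{LO,AOO} and for hypersurfaces in a hemisphere \cite{Vi}. To our knowledge, however, no positive radius was known to work for all maps and all closed domains, even when the target is $S^2$.

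In this article we find the optimal radius. There turn out to be two answers. For the unit sphere, and for all simply connected compact symmetric spaces of maximal curvature $1$, it is $\pi/4$ (Theorem \ref{thm:sym}). Moreover, a non-constant biharmonic map from a closed manifold into a closed spherical cap of radius $\pi/4$ is a harmonic map of constant energy density into the boundary of the cap (Theorem \ref{thm:sph}).

If we assume only that $K\le1$, the optimal radius is
\begin{equation}\label{Rstar}
R_*=\arctan\frac{\sqrt3}{2}=0.7137\ldots<\frac\pi4 .
\end{equation}
Every biharmonic map from a closed manifold into the closed ball of radius $R_*$ is constant (Theorem \ref{thm:gen}), and this is false for every larger radius (Theorem \ref{thm:sharp}). So the comparison with the sphere, which governs the harmonic theory, gives the wrong answer for biharmonic maps. The Liouville theorems involve no assumption on the dimension, curvature or energy. On complete domains they lead to a universal $L^3$ estimate for the tension field (Theorem \ref{thm:cpl}).

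The two Liouville theorems follow from two divergence formulae, given in Sections \ref{sec:sym} and \ref{sec:gen}. Most of our work goes into the optimality of $R_*$. In Section \ref{sec:net} we show how to turn an unstable network of geodesics into a smooth proper biharmonic map, and in the final section we construct such a network.

\section{Symmetric spaces and the radius $\pi/4$}\label{sec:sym}

We fix a point $p\in N$ and write $\rho$ for the distance from $p$, and also for its composition with $\phi$. We call $N$ a \emph{regular ball} of radius $R<\pi/2$ if $K\le1$ and $\exp_p$ is a diffeomorphism from the open ball of radius $R$ onto $N$. On a regular ball the Hessian comparison theorem gives $\nabla d\cos\rho\le-(\cos\rho)\,h$, so that
\begin{equation}\label{cos}
\Delta\cos\rho\le-\cos\rho\,|d\phi|^2+\sin\rho\,|\tau| .
\end{equation}
In particular, harmonic maps from closed manifolds into regular balls are constant. We also use the identity
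\begin{equation}\label{div}
\dv\la\tau,d\phi\ra=|\tau|^2+\la\nabla\tau,d\phi\ra .
\end{equation}

\begin{example}[\cite{CMO,LO}]\label{ex}
The hypersphere $\{\rho=\pi/4\}$ of $S^n$ has radius $1/\sqrt2$. Let $\phi$ be a harmonic map into it with $|d\phi|^2$ a positive constant, for instance a closed geodesic of the hypersphere. As a map into $S^n$ it has $\tau=|d\phi|^2\nu$, where $\nu=-\grad\rho$. Since $\nabla\nu=-d\phi$, it is proper biharmonic.
\end{example}

Let $N$ be a simply connected compact symmetric space with $\max K=1$. Its balls of radius less than $\pi/2$ are regular. The Lie algebra $\mathfrak g$ of its isometry group splits at each $x\in N$ as $\mathfrak k_x\oplus\mathfrak m_x$. We identify $T_xN$ with $\mathfrak m_x$, and give $\mathfrak g$ the invariant inner product which induces the metric. Then $R^N(X,Y)Z=-[[X,Y],Z]$. A vector field $V$ along $\phi$ becomes a $\mathfrak g$-valued function, with
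\begin{equation}\label{dV}
dV=\nabla V+[d\phi,V].
\end{equation}
The geodesic symmetry at $p$ acts on $\mathfrak g$ as the orthogonal involution $\sigma$ which is $1$ on $\mathfrak k_p$ and $-1$ on $\mathfrak m_p$.

As for harmonic maps \cite{Hel}, the symmetries of the target put the equation in divergence form (compare \cite{Ur}). Our observation is that pairing the conserved current with $\sigma\tau$ produces a sign.

\begin{lemma}\label{lem:sym}
Let $\phi:M\to N$ be biharmonic, and put $X=-\la\sigma\tau,\nabla\tau-[d\phi,\tau]\ra$. Where $\rho\le\pi/4$, we have
\begin{equation}\label{Xsym}
\dv X\ge\cos2\rho\,\big(|\nabla\tau|^2+|[d\phi,\tau]|^2\big)+(1-\cos2\rho)\,|\la\nabla\tau,\grad\rho\ra|^2 ,
\end{equation}
the last term being read as zero when $\rho=0$.
\end{lemma}

\begin{proof}
Write $\phi_i$ and $\nabla_i$ for derivatives along an orthonormal frame of $M$. By \eqref{dV},
$$
\dv\big(\nabla\tau-[d\phi,\tau]\big)=\Tr\nabla^2\tau-\sum_i[\phi_i,[\phi_i,\tau]]=\J_\phi\tau=0 .
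$$
Since $d\tau=\nabla\tau+[d\phi,\tau]$ and $\sigma$ is self-adjoint, it follows that
$$
\dv X=\sum_i\Big(-\la\sigma\nabla_i\tau,\nabla_i\tau\ra+\la\sigma[\phi_i,\tau],[\phi_i,\tau]\ra\Big).
$$
Here $\nabla_i\tau\in\mathfrak m_x$ and $[\phi_i,\tau]\in\mathfrak k_x$, where $x=\exp_p\xi$ is the value of $\phi$ and $|\xi|=\rho$.

Put $A=\sqrt{-(\ad\xi)^2}$. On $\mathfrak m_p$ we have $A^2=R^N(\cdot,\xi)\xi$, and the non-zero eigenvalues of $A$ on $\mathfrak k_p$ are the same as on $\mathfrak m_p$. Hence $0\le A\le\rho$, and $A\xi=0$. The isometry $e^{\ad\xi}$ carries $\mathfrak m_p$, $\mathfrak k_p$ to $\mathfrak m_x$, $\mathfrak k_x$, and $\sigma e^{\ad\xi}=e^{-\ad\xi}\sigma$. So for $Y=e^{\ad\xi}Y_0$,
$$
\mp\la\sigma Y,Y\ra=\la e^{-2\ad\xi}Y_0,Y_0\ra=\la(\cos2A)Y_0,Y_0\ra ,
$$
with the upper sign for $Y\in\mathfrak m_x$ and the lower sign for $Y\in\mathfrak k_x$. Now $\cos 2A\ge\cos2\rho$, and $\cos2A$ fixes $\xi$, which corresponds to the radial direction. This gives \eqref{Xsym}.
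\end{proof}

\begin{theorem}\label{thm:sym}
Let $N$ be a simply connected compact symmetric space with $\max K=1$. Every biharmonic map from a closed manifold into an open ball of radius $\pi/4$ in $N$ is constant. For each such $N$, the closed ball of radius $\pi/4$ contains a closed proper biharmonic curve.
\end{theorem}

\begin{proof}
Integrating \eqref{Xsym} gives $\nabla\tau=0$, and integrating \eqref{div} then gives $\tau=0$. So $\phi$ is constant by \eqref{cos}. For the last statement, $N$ contains a totally geodesic $2$-sphere of curvature $1$ through $p$ \cite[Ch.~VII, \S11]{He}, to which Example \ref{ex} applies.
\end{proof}

On the sphere we can describe the borderline case completely.

\begin{theorem}\label{thm:sph}
Let $M$ be closed and let $\phi:M\to S^n$, $n\ge2$, be a non-constant map whose image lies in a closed cap of radius $\pi/4$. Then $\phi$ is biharmonic if and only if it is a harmonic map of constant energy density into the boundary $S^{n-1}(1/\sqrt2)$ of the cap.
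\end{theorem}

\begin{proof}
One implication is Example \ref{ex}. Suppose that $\phi$ is biharmonic. Then the right-hand side of \eqref{Xsym} vanishes identically. Put $q=\cos\rho-1/\sqrt2\ge0$. We show first that $q\equiv0$.

If not, let $U$ be a component of $\{q>0\}$. As $q$ is smooth and non-negative, $|dq|^2\le Cq$. Let $\omega$ be a smooth $1$-form on $M$ with $|\omega|\le C|dq|$ at those points of $U$ where $q$ is small. Testing with the function equal to $\min(q/\ep,1)$ on $U$ and to $0$ elsewhere, we get
\begin{equation}\label{test}
\Big|\int_U\dv\omega\Big|\le\limsup_{\ep\to0}\frac C\ep\int_{\{0<q<\ep\}}|dq|^2=0 .
\end{equation}

On $U$ we have $\nabla\tau=0$ and $[d\phi,\tau]=0$. By \eqref{dV}, $\tau$ is constant there as an element of $\mathfrak g=\Lambda^2\R^{n+1}$; that is, $\phi\wedge\tau$ is constant. If it is not zero, $\phi(U)$ lies on a great circle. This circle enters the open cap, so it is transverse to the boundary, and $|d\phi|\le C|dq|$ at the points of $U$ where $q$ is small. Then \eqref{div} and \eqref{test}, with $\omega=\la\tau,d\phi\ra$, give $\int_U|\tau|^2=0$, a contradiction. Hence $\tau=0$ on $U$. Now \eqref{cos} and \eqref{test}, with $\omega=dq$, show that $\phi$ is constant on $U$. Thus $U$ is closed and $U=M$, which is excluded.

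So $\rho\equiv\pi/4$. With $\nu=-\grad\rho$, we have $\nabla\nu=-d\phi$ and $\tau=|d\phi|^2\nu+\tau'$, where $\tau'$ is the tension field of $\phi$ as a map into the hypersphere. By \eqref{Xsym}, $\la\nabla\tau,\nu\ra=0$. Therefore
$$
0=\la\J_\phi\tau,\nu\ra=\la\nabla\tau,d\phi\ra+|d\phi|^4 .
$$
Integrating and using \eqref{div}, we find $\int|\tau|^2=\int|d\phi|^4$, so that $\tau'=0$. Finally, $d|d\phi|^2=\la\nabla\tau,\nu\ra=0$.
\end{proof}

\section{Targets with curvature bounded above}\label{sec:gen}

For a general target there is no conserved current, and we use only the component of \eqref{bih} along $\tau$. With $R_*$ as in \eqref{Rstar}, put
$$
c=\tfrac14\cos R_*=\frac1{2\sqrt7},\qquad w=6\sqrt3\,c^2,\qquad F=\cos\rho-c .
$$
For $\rho\le R_*$ we have $F\ge3c$, and
\begin{equation}\label{three}
F^2+cF\ge\frac{w^2}{F^2},\qquad cF\ge\frac{w^2}{4F^2},\qquad F\sin\rho\le w .
\end{equation}
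All three are equalities when $\rho=R_*$, and are strict when $\rho<R_*$. For the first two this is clear. For the third, the derivative of $F\sin\rho$ is $2\cos^2\rho-c\cos\rho-1$, which is positive for $\cos\rho>4c$ because $28c^2=1$.

We normalize $\tau$ by $F$, in the manner of \cite{JK}. Put $Z=\tau/F$ and $z=|Z|$, and define the $C^1$ one-form
\begin{equation}\label{Xgen}
X=F^2\la Z,\nabla Z\ra+w\,z\la Z,d\phi\ra .
\end{equation}
Where $z\ne0$, we put $\eta=\la Z,d\phi\ra/z$ and denote by $\perp$ the component orthogonal to $Z$.

\begin{lemma}\label{lem:gen}
Let $\phi$ be a biharmonic map into a regular ball. Where $z=0$ we have $\dv X=F^2|\nabla Z|^2$, and where $z\neq0$ and $\rho\le R_*$ we have
\begin{equation}\label{Xin}
\begin{split}
\dv X\ge{}&\Big|F\,dz+\frac{wz}{F}\,\eta\Big|^2+\Big|F(\nabla Z)^\perp+\frac{wz}{2F}\,d\phi^\perp\Big|^2+Fz^3\,(w-F\sin\rho)\\
&+z^2|\eta|^2\Big(F^2+cF-\frac{w^2}{F^2}\Big)+z^2|d\phi^\perp|^2\Big(cF-\frac{w^2}{4F^2}\Big).
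\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The first statement is clear. We have $\dv(F^2\nabla Z)=F\Tr\nabla^2\tau-(\Delta F)\tau$. Since $K\le1$, equation \eqref{bih} gives $\la\tau,\Tr\nabla^2\tau\ra\ge-F^2z^2|d\phi^\perp|^2$. Together with \eqref{cos}, this yields
$$
\dv\big(F^2\la Z,\nabla Z\ra\big)\ge F^2|\nabla Z|^2-F^2z^2|d\phi^\perp|^2+F(F+c)z^2|d\phi|^2-F^2z^3\sin\rho .
$$
Also,
$$
\dv\big(z\la Z,d\phi\ra\big)=Fz^3+2z\la dz,\eta\ra+z\la(\nabla Z)^\perp,d\phi^\perp\ra .
$$
Now use $|\nabla Z|^2=|dz|^2+|(\nabla Z)^\perp|^2$ and $|d\phi|^2=|\eta|^2+|d\phi^\perp|^2$, and complete the squares.
\end{proof}

\begin{theorem}\label{thm:gen}
Let $\phi$ be a biharmonic map from a closed manifold into a regular ball. If $\rho\le\arctan(\sqrt3/2)$ on the image of $\phi$, then $\phi$ is constant.
\end{theorem}

\begin{proof}
By \eqref{three} and \eqref{Xin}, $\dv X\ge0$, and so $\dv X=0$. Suppose that the open set $U=\{\tau\ne0\}$ is not empty. On $U$, every term on the right of \eqref{Xin} vanishes and equality holds in \eqref{cos}. Thus $\rho=R_*$ and $\tau$ is a positive multiple of $-\grad\rho$. It follows that $d\phi^\perp=d\phi$ and $(\nabla Z)^\perp=-z\nabla_{d\phi}\grad\rho$. The vanishing of the second square now reads
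$$
\nabla_{d\phi}\grad\rho=\frac{w}{2F^2}\,d\phi=\frac1{\sqrt3}\,d\phi .
$$
But the principal curvatures of $\{\rho=R_*\}$ are at least $\cot R_*=2/\sqrt3$. Hence $d\phi=0$ on $U$, which is absurd. So $\phi$ is harmonic, and therefore constant.
\end{proof}

Both divergence formulae can be localized.

\begin{theorem}\label{thm:cpl}
Let $\phi:M\to N$ be biharmonic with $\rho\le r$. Assume that $N$ is a regular ball and $r<R_*$, or that $N$ is as in Theorem \ref{thm:sym} and $r<\pi/4$. Then, for every compactly supported Lipschitz function $\chi\ge0$ on $M$,
\begin{equation}\label{L3}
\int_M\chi^6\big(|\tau|^3+|\nabla\tau|^2\big)\,dv_g\le C\int_M|d\chi|^6\,dv_g ,
\end{equation}
where $C$ depends only on $r$. If $M$ is complete and $\vol B_s=O(s^6)$ for the balls about some point, then $\phi$ is harmonic.
\end{theorem}

\begin{proof}
All constants below are positive and depend only on $r$. In both cases, Lemma \ref{lem:sym} or Lemma \ref{lem:gen} gives a one-form $X$ with
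$$
\dv X\ge c_0|\nabla\tau|^2,\qquad |X|\le C\big(|\tau||\nabla\tau|+|\tau|^2|d\phi|\big).
$$
The form $Y=2|\tau|\la\tau,d\phi\ra-|\tau|^2d\cos\rho$ obeys the same upper bound. By \eqref{cos} and \eqref{div},
$$
\dv Y\ge|\tau|^3+\cos\rho\,|\tau|^2|d\phi|^2-6|\tau||\nabla\tau||d\phi|\ge|\tau|^3+\tfrac14|\tau|^2|d\phi|^2-36|\nabla\tau|^2 .
$$
So for small $\ep$ we have $\dv(X+\ep Y)\ge c_1E$, where $E=|\nabla\tau|^2+|\tau|^2|d\phi|^2+|\tau|^3$. Multiply by $\chi^6$, integrate by parts, and apply the inequalities of Cauchy--Schwarz and H\"older:
$$
\int\chi^6E\le C\int\chi^4|d\chi|^2|\tau|^2\le C\Big(\int\chi^6E\Big)^{2/3}\Big(\int|d\chi|^6\Big)^{1/3}.
$$
This proves \eqref{L3}. Under the growth assumption, the logarithmic cut-off between $B_s$ and $B_{s^2}$ has $\int|d\chi|^6=O((\log s)^{-5})$, so $\tau=0$.
\end{proof}

A harmonic map from a complete manifold of non-negative Ricci curvature into a regular ball is constant \cite{Ch}. With Bishop's volume bound, we obtain the following consequence.

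\begin{corollary}
Let $M$ be complete, of non-negative Ricci curvature and of dimension at most $6$. Then every map as in Theorem \ref{thm:cpl} is constant.
\end{corollary}

\begin{remark}
Some growth condition is needed in Theorem \ref{thm:cpl}. On a complete rotationally symmetric plane whose volume grows fast enough, the radial solution of $\Delta u=1$ is bounded. We do not know the optimal condition.
\end{remark}

\section{Biharmonic maps from unstable networks}\label{sec:net}

In this section and the next, all regular balls have radius less than $\pi/4$. Any two points of such a ball are joined by a unique geodesic in the ball. It is minimizing, has no conjugate points and depends smoothly on its ends. The distance from any point is convex, and satisfies the Hessian comparison inequality away from that point \cite{HKW,Jo}.

We begin with two ways of producing regular balls.

\begin{lemma}\label{lem:lift}
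Let $P$ be a Riemannian manifold with $K\le1$ in which the closed metric balls about $p$ of radius less than $R$ are compact. Then the ball of radius $R$ in $T_pP$, with the metric pulled back by $\exp_p$, is a regular ball. Any map into $P$ which can be contracted to $p$ along paths of length less than $R$ lifts to this ball.
\end{lemma}

\begin{proof}
On this ball $\exp_p$ is defined and non-singular. By the Gauss lemma, each path from $p$ of length less than $R$ has a unique lift starting at $0$, and the lifts depend continuously on the path.
\end{proof}

Homotheties of the target preserve biharmonicity and the sign of all the index forms below. So a bound $K\le1+\ep$ can be used in place of $K\le1$, at the cost of multiplying radii by $\sqrt{1+\ep}$. Our maps always have compact image in an open ball, so this cost will be absorbed without further comment.

\begin{lemma}\label{lem:warp}
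Let $(N,h)$ have $K\le1$ and let $(\Sigma_j,g_j)$ have non-positive curvature. Let $f_j$ be positive functions on $N$ with $\nabla df_j\ge-f_jh$ and $\la df_i,df_j\ra\ge0$. Then $h+\sum_jf_j^2g_j$ has $K\le1$.
\end{lemma}

\begin{proof}
By the formulae for warped products \cite{BON}, the curvature operator preserves the splitting of the bivectors according to the factors. It is the curvature operator of $h$ on $\Lambda^2TN$, it is $-\nabla df_j/f_j$ on $TN\wedge T\Sigma_j$, and it is $-\la df_i,df_j\ra/f_if_j$ on $T\Sigma_i\wedge T\Sigma_j$. It is non-positive on decomposable elements of $\Lambda^2T\Sigma_j$. It remains to note that the components in $\Lambda^2TN$ and $\Lambda^2T\Sigma_j$ of a decomposable bivector are decomposable.
\end{proof}

Suppose in addition that $N$ is a regular ball of radius $R$, that the $\Sigma_j$ are complete and simply connected, and that $D_j\subset\Sigma_j$ is a ball of radius $d_j$. We can contract $\{\rho\le r\}\times\prod D_j$ first along the radii of $N$ and then in the fibre over $p$. So this set lifts to a regular ball of radius $R$ as soon as
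\begin{equation}\label{fit}
r+\sum_jf_j(p)\,d_j<R .
\end{equation}

By a \emph{slow cut-off} we mean a smooth function $\beta:[0,\infty)\to[0,1]$, equal to $1$ near $0$, for which both the support and $\sup(|t\beta'|+|t^2\beta''|)$ are as small as we wish. Such functions are obtained by stretching a fixed cut-off in the variable $\log t$. We use them to alter second derivatives locally, as in the local flexibility lemma of Gromov and B\"ar--Hanke \cite{BH}.

For a map $u$ from a closed manifold $L$, write $I_u(V)=-\int_L\la\J_uV,V\ra$ for the index form. A proper biharmonic map has $I_u(\tau(u))=0$. The next result is a converse, in which an equation is replaced by an inequality.

\begin{proposition}\label{prop:A}
Let $N$ be a regular ball of radius $R$, let $(L,g)$ be closed, and let $u:L\to N\setminus\{p\}$ be smooth. Suppose that $I_u(\zeta\,\tau(u))<0$ for some smooth function $\zeta$. Then the product of $L$ with some torus carries a metric, and a proper biharmonic map into a regular ball of radius at most $R$.
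\end{proposition}

\begin{proof}
We may assume that $\tau(u)$ has no zeros. Indeed, its zero set is a proper closed subset of $L$, so there is a function $\psi$ with $\Delta\psi=1$ on this set. Replace $u$ by the lift of $(u,\ep\psi):L\to N\times\R$, with $\ep$ small.

Choose $r_0>0$ with $\rho>2r_0$ on $u(L)$. Let $\chi(\rho)$ be a smooth function with values in $[0,1]$, equal to $0$ for $\rho\le r_0$ and to $1$ for $\rho\ge2r_0$. Let $\lambda\in C^\infty_c(\R^2)$ equal $-\log|y|$ near the unit circle. Fix $\Lambda>1/r_0$ so large that $e^{\Lambda\rho+t\chi(\rho)}$ is an increasing convex function of $\rho$ whenever $|t|\le\max|\lambda|$. The function $f_0=e^{\Lambda\rho}$ has positive definite Hessian away from $p$.

\medskip
\noindent\emph{The tension field.} For small $\ep>0$, the field $W=\tau(u)-\ep f_0\grad f_0$ has no zeros, and the quadratic form $I_u(V)+\ep\int df_0(V)^2$ is negative at $V=\zeta W$. On fields $V=vW/|W|$, this form belongs to a scalar Schr\"odinger operator acting on $v$. Let $v>0$ be its first eigenfunction. The eigenvalue is negative, so the corresponding field $V$ satisfies
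$$
W=mV\ \text{ with }m>0,\qquad \la Y,V\ra>0\ \text{ where }Y=\J_uV-\ep\,df_0(V)\grad f_0 .
$$
Let $\pi^\perp$ be the projection onto $V^\perp$. The field of symmetric endomorphisms
$$
H=\ep\,df_0\otimes df_0+\frac{Y\otimes Y}{\la Y,V\ra}+\pi^\perp
$$
along $u$ satisfies $HV=\J_uV$ and $H>\ep\,df_0\otimes df_0$.

\medskip
\noindent\emph{The warping functions.} Let $\mathcal F$ be the set of positive functions $f$ on $N\setminus\{p\}$ which equal $f_0$ outside a compact subset of $\{\rho>2r_0\}$, have positive definite Hessian, and have a non-zero gradient making an angle less than $\pi/4$ with $\grad\rho$. We claim that there are $f_1,\dots,f_J\in\mathcal F$ and smooth positive functions $s_j$ on $L$ such that, along $u$,
\begin{equation}\label{cone}
\sum_js_j\,f_j\grad f_j=\ep f_0\grad f_0,\qquad\sum_js_j\,\nabla(f_j\grad f_j)=H .
\end{equation}

Let $x\in u(L)$ and let $S$ be a positive definite form at $x$. In normal coordinates $\xi$ at $x$, put
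$$
f=f_0+\tfrac12\beta(|\xi|)\,\big(S-\nabla df_0(x)\big)(\xi,\xi),
$$
with $\beta$ a slow cut-off. This function is $C^1$-close to $f_0$, and its Hessian is close to $(1-\beta)\nabla df_0+\beta S$. So $f\in\mathcal F$; it has the $1$-jet of $f_0$ at $x$, and Hessian $S$ there. Take $S=(H/\ep-df_0\otimes df_0)/f_0$. We see that the set of pairs
$$
\big(f\grad f,\ \nabla(f\grad f)\big)(x),\qquad f\in\mathcal F,
$$
which is open, contains $(f_0\grad f_0,H/\ep)$. Hence the right-hand side of \eqref{cone} lies in the interior of the convex cone spanned by finitely many such pairs. This persists at nearby points of $L$. By compactness, one finite family works at all points. Positive smooth solutions $s_j$ then exist locally, and a partition of unity proves the claim.

\medskip
\noindent\emph{The target.} Let $A$ be large. On $\{\rho<r_0\}$, replace $f_0$, and with it all the $f_j$, by a positive, convex, non-decreasing function of $\rho$ which is constant near $p$ and has $f_0(p)\le A^{-2}$. This can be done smoothly, because the tangent line to $e^{\Lambda\rho}$ at $r_0$ vanishes at $r_0-1/\Lambda>0$. On $N\times(\R^2)^J$ consider the metric
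$$
h_A=h+A^2\sum_jf_j^2\,e^{2\chi\lambda(y_j)}|dy_j|^2 .
$$
On $\{\rho\le r_0\}$ it has $K\le1$, by Lemma \ref{lem:warp}. Over any compact part of $\{\rho\ge r_0\}$, use the coordinates $A(y_j-y_j^0)$ near a given point $y^0$. At $y^0$, the $2$-jet of $h_A$ differs by $O(1/A)$ from that of the warped product with flat fibres and warping functions $f_je^{\lambda(y_j^0)\chi}$. These functions satisfy the hypotheses of Lemma \ref{lem:warp}: for $\rho\le 2r_0$ by the choice of $\Lambda$, and for $\rho\ge2r_0$ by the definition of $\mathcal F$. Thus $K\le1+O(1/A)$ over each compact subset of $N$.

Define $\phi$ on $L\times T^{J+1}$ by
$$
\phi(x,\theta_0,\dots,\theta_J)=\big(u(x),e^{i\theta_1},\dots,e^{i\theta_J}\big).
$$
It can be contracted to $(p,0)$ along paths of length at most $\max\rho\circ u+J/A$. For large $A$, Lemma \ref{lem:lift} lifts it to a regular ball of radius at most $R$. Near its image, $h_A=h+A^2\sum f_j^2(dt_j^2+d\theta_j^2)$ with $y_j=e^{t_j+i\theta_j}$, and the submanifold $\{t_1=\dots=t_J=0\}$ is totally geodesic.

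\medskip
\noindent\emph{The domain.} Put $a_j=s_j/A^2$ for $j\ge1$, and define $a_0$ by $a_0a_1\cdots a_J=m^{\dim L+J-1}$. The metric $m\,(g+\sum_{j\ge0}a_j^{-1}d\theta_j^2)$ has volume element $m\,dv_g\,d\theta$, so its Laplacian is $m^{-1}(\Delta_g+\sum a_j\partial_{\theta_j}^2)$. If $\tilde\phi$ is built in the same way from any map $\tilde u$ near $u$, then
$$
m\,\tau(\tilde\phi)=\tau(\tilde u)-\sum_js_j\,(f_j\grad f_j)\circ\tilde u .
$$
For $\tilde u=u$, this and \eqref{cone} give $\tau(\phi)=V\neq0$. Differentiating in the direction $V$, we get $m\,\J_\phi V=\J_uV-HV=0$. Hence $\phi$ is proper biharmonic.
\end{proof}

We now give a discrete form of this criterion. A \emph{network} in a regular ball consists of finitely many vertices $x_i$, some pairs of which are joined by geodesic edges $\gamma_e:[0,1]\to N$ with weights $c_e>0$. The \emph{force} at $x_i$ is
$$
F_i=\sum_{e=\{i,j\}}c_e\exp_{x_i}^{-1}x_j .
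$$
A continuous vector field $V$ along the network, smooth on each edge, is \emph{admissible} if $V(x_i)=v_iF_i$ with $v_i\ge0$ for all $i$. Put
\begin{equation}\label{I1}
I^1(V)=\sum_ec_e\int_0^1\big(|\nabla_{\dot\gamma_e}V|^2-|V\wedge\dot\gamma_e|^2\big)\,dt .
\end{equation}
This is what the index form of the network would be if the curvature along it were $1$.

\begin{proposition}\label{prop:B}
Let $N$ be a regular ball of radius $R$ and dimension $n\ge3$. If some network in $N$ has an admissible field with $I^1(V)<0$, then there is a proper biharmonic map from a closed manifold into a regular ball of radius at most $R$.
\end{proposition}

\begin{proof}
The hypothesis is stable under small changes of the $x_i$ and the $v_i$. Since $n\ge3$, we may therefore assume that all $v_i>0$, that the edges meet only at common vertices, and that they avoid $p$.

\medskip
\noindent\emph{Raising the curvature.} Take Fermi coordinates $(s,\xi)$ along an edge. Let $h_1$ be the metric of the unit sphere, written in Fermi coordinates along a great circle. Then $h_1-h=O(|\xi|^2)$. Replace $h$ by $h+\chi(s)\beta(|\xi|)(h_1-h)$, where $\beta$ is a slow cut-off and $0\le\chi\le1$ is supported in the interior of the edge and equals $1$ on most of it. The new metric is $C^1$-close to $h$. Its curvature tensor is as close as we wish to $(1-\chi\beta)R^h+\chi\beta R^{h_1}$, so $K\le1+\ep$. The edge is still a geodesic, with the same parallel transport.

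Do this for every edge and apply Lemma \ref{lem:lift}. We may then assume that
\begin{equation}\label{Q}
\sum_ec_e\int_0^1Q_V(\dot\gamma_e,\dot\gamma_e)\,dt<0,\qquad Q_V(X,X)=|\nabla_XV|^2-\la R^N(V,X)X,V\ra .
\end{equation}
Let $\Omega=\{r_0\le\rho\le r_1\}$, $r_0>0$, contain the network in its interior. Put $F_i(x)=\sum c_e\exp_x^{-1}x_j$. After a change of $V$ which is small in $H^1$, we may assume that $V$ is the restriction of a smooth field, compactly supported in the interior of $\Omega$ and equal to $v_iF_i(x)$ near $x_i$.

\medskip
\noindent\emph{Averaging the network.} Let $\mu_i$ be smooth probability densities supported within $\delta$ of $x_i$, and let $\gamma_{xy}$ be the geodesic from $x$ to $y$. Define a symmetric tensor $S\ge0$ by
$$
\int_N\la S,b\ra\,dv_h=\sum_{e=\{i,j\}}c_e\iint\!\int_0^1b(\dot\gamma_{xy},\dot\gamma_{xy})\,dt\;\mu_i(x)\mu_j(y)\,dv_h(x)\,dv_h(y)
$$
for all symmetric tensors $b$. It is smooth, because $(x,y)\mapsto\gamma_{xy}(t)$ is a submersion for every $t\in[0,1]$. Testing with the covariant derivative of a vector field gives
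$$
\dv S=\sum_i\mu_iF_i^\delta,\qquad F^\delta_i(x)=\sum_{e=\{i,j\}}c_e\int\exp_x^{-1}(y)\,\mu_j(y)\,dv_h(y).
$$
As $\delta\to0$, $F_i^\delta\to F_i$ smoothly near $x_i$. So there are fields $V^\delta\to V$, supported in the interior of $\Omega$, with $V^\delta=v_iF^\delta_i$ on the support of $\mu_i$. Then $\dv S=\mu V^\delta$ with $\mu=\sum\mu_i/v_i\ge0$. By \eqref{Q}, we can fix $\delta$ so that $\int\la S,Q_{V^\delta}\ra<0$.

\medskip
\noindent\emph{The domain.} Solve $\dv(\mathcal L_Yh)=V^\delta$ on $\Omega$ with $Y=0$ on $\partial\Omega$. This is possible because the problem is self-adjoint and strongly elliptic, and a Killing field which vanishes on $\partial\Omega$ is zero. For large $C$ and small $\ep>0$, the tensor $S'=S+\ep(\mathcal L_Yh+Ch)$ is positive definite on $\Omega$, and
$$
\dv S'=(\mu+\ep)V^\delta,\qquad\int_\Omega\la S',Q_{V^\delta}\ra\,dv_h<0 .
$$
As $n\ge3$, there is a metric $g$ on $\Omega$ with $g^{-1}dv_g=S'dv_h$. The inclusion $u:(\Omega,g)\to N$ has $\tau(u)\,dv_g=(\dv S')\,dv_h$, and $I_u(V^\delta)$ is the last integral. Hence $V^\delta=\zeta\,\tau(u)$ for a smooth function $\zeta$ with compact support in the interior of $\Omega$. Embed $\Omega$ in $L=S^{n-1}\times S^1$, extend $g$ to a metric on $L$ and $u$ to a map into $N\setminus\{p\}$, and apply Proposition \ref{prop:A}.
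\end{proof}

\section{Optimality of the radius $\arctan(\sqrt3/2)$}\label{sec:sharp}

Equality in \eqref{Xin} asks for two things. The tension field should point towards the centre, and it should also have a large component tangent to the image, which lies on the boundary of the ball. These requirements are incompatible at any one point. We shall meet them at alternate vertices of a fine network, and pass from one to the other by parallel transport along the edges.

The following lemma supplies the necessary holonomy. It makes two edges graze a convex mirror.

\begin{lemma}\label{lem:mirror}
Let $N$ be a regular ball. For $i=1,2$, let $\gamma_i$ be the geodesic from $b$ to $a_i$, with length $\ell_i$, unit initial vector $T_i$ and parallel transport $\Pi_i$. Let $\omega_i\perp T_i$ be unit vectors at $b$ with
$$
\la\omega_1,T_2\ra<0,\qquad\la\omega_2,T_1\ra<0 ,
$$
and let $\mathcal R_i$ be the reflection in $\omega_i^\perp$. Suppose that, for some $d_i>0$, the point $z_i=\exp_b(-d_i\omega_i)$ is defined and $d(p,z_i)<d_i$.

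Then there are a regular ball $N'$, with the same centre and radius and containing $N$ as a totally geodesic submanifold, a point $b'\in N'$, and a linear isometric injection $\iota:T_bN\to T_{b'}N'$ with the following property. The length, unit initial vector and parallel transport $\Pi_i'$ of the geodesic from $b'$ to $a_i$ satisfy
$$
\ell_i'\approx\ell_i,\qquad T_i'\approx\iota T_i,\qquad\Pi_i'\circ\iota\approx\Pi_i\circ\mathcal R_i ,
$$
with errors as small as we wish.
\end{lemma}

\begin{proof}
Let $x_i$ be the point of $\gamma_i$ at a small distance $\delta$ from $b$. Transport $\omega_i$ to $x_i$ along $\gamma_i$, and put
$$
\psi_i=d\big(\exp_{x_i}(-d_i\omega_i),\,\cdot\,\big)-d_i .
$$
This is a convex function with $\psi_i(p)<0$ and with gradient $\omega_i$ at $x_i$. On $\gamma_i$ it is positive except at $x_i$, where it vanishes. Moreover $\psi_1(x_2)=\delta\la\omega_1,T_2\ra+O(\delta^2)<0$, and similarly $\psi_2(x_1)<0$. A regularized maximum of $\psi_1$, $\psi_2$ and a small negative constant is therefore a smooth convex function $\psi_0\ge\max(\psi_1,\psi_2)$, with $\psi_0(p)<0$ and $\psi_0=\psi_i$ near $x_i$.

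Put $\psi=\psi_0+\ep$, with $\ep>0$ small. The set $\mathcal O=\{\psi\le0\}$ contains $p$ in its interior and is disjoint from $\gamma_i$. Work in a compact ball $B=\{\rho\le r\}$ which contains both $\gamma_i$ in its interior. Any shortest path from $b$ to $a_i$ which meets $\mathcal O$ is a geodesic with exactly one break, and meets $\mathcal O$ only at the break. As $\ep\to0$, the break tends to $x_i$ and the two segments tend to those of $\gamma_i$. In particular $|d\psi|=1$ near the break.

Fix $\ep$, and give $N\times\R$ the metric $h+e^{2\Lambda\psi}dy^2$. For large $\Lambda$, Lemmas \ref{lem:lift} and \ref{lem:warp} and \eqref{fit} give a regular ball $N'$ to which $N\times\{0\}$ and $B\times[0,1]$ lift. Let $b'$ be the lift of $(b,1)$, and let $\iota$ be the obvious inclusion. Let $(x(s),y(s))$ be the image in $N\times\R$ of the unit speed geodesic from $b'$ to $a_i$. For large $\Lambda$, the curve $x$ lies in $B$, by the convexity of balls in $N'$.

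One competitor runs to an interior point of $\mathcal O$, changes $y$ there at a cost which tends to $0$, and then runs to $a_i$. On the other hand, $y$ has to change by $1$, so $\min\psi(x)\le C/\Lambda$. Hence, along a subsequence $\Lambda\to\infty$, the curves $x$ converge to one of the shortest broken paths above. Let $s_0$ be the time of its break.

Put $\kappa=e^{\Lambda\psi}|y'|\in(0,1]$, and let $E$ be the unit vector along the fibre in the direction of $y'$. The geodesic equations are
$$
\nabla_sx'=\Lambda\kappa^2\grad\psi,\qquad\kappa'=-\Lambda\kappa\,\psi',
$$
where $\psi'$ is the derivative of $\psi(x(s))$. A field $Y+\eta E$, with $Y$ tangent to $N$, is parallel when
\begin{equation}\label{par}
\nabla_sY=\Lambda\kappa\,\eta\grad\psi,\qquad\eta'=-\Lambda\kappa\,\la Y,\grad\psi\ra .
\end{equation}
Since $\kappa e^{\Lambda\psi}$ is constant, $\kappa\le e^{-\Lambda(\psi-\min\psi(x))}$. So $\Lambda\kappa\to0$ uniformly away from $s_0$. Near $s_0$, convexity gives $\psi''\ge\Lambda\kappa^2$, and hence
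$$
\big(\arctan(\psi'/\kappa)\big)'=\frac{\kappa\psi''+\Lambda\kappa\psi'^2}{\kappa^2+\psi'^2}\ge\Lambda\kappa .
$$
Thus the measures $\Lambda\kappa\,ds$ subconverge to a point mass at $s_0$ of size $\Theta\le\pi$.

By \eqref{par}, the limiting parallel transport is that of $N$ along the two segments, with a rotation through $\Theta$ in the plane of $\grad\psi$ and $E$ inserted at the break. This rotation takes the incoming velocity to the outgoing one. These are distinct and both are tangent to $N$, so $\Theta=\pi$. On $TN$ the rotation is therefore the reflection in $(\grad\psi)^\perp$. The lemma follows on taking first $\ep$ small and then $\Lambda$ large.
\end{proof}

\begin{theorem}\label{thm:sharp}
For every $R>\arctan(\sqrt3/2)$, there is a proper biharmonic map from a closed Riemannian manifold into a regular ball of radius at most $R$.
\end{theorem}

\begin{proof}
We may assume that $R<\pi/4$. Fix $r\in(R_*,R)$ and put $k=\cot r$, so that $k^2<4/3$. By Proposition \ref{prop:B}, it is enough to find a network with an admissible field for which $I^1<0$.

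\medskip
\noindent\emph{The network.} Let $\Sigma=\R^3$ with the metric $g_\Sigma=dt^2+e^{2kt}ds^2+dy^2$, which is complete and of non-positive curvature. We start in the cone $(0,R)\times\Sigma$, with metric
\begin{equation}\label{conemetric}
d\rho^2+\frac{\sin^2\rho}{\sin^2r}\,g_\Sigma .
\end{equation}
Along the surface $X(t,s)=(r,t,s,0)$, take the orthonormal frame
$$
e_0=-\partial_\rho,\qquad e_1=\partial_t,\qquad e_2=e^{-kt}\partial_s,\qquad e_3=\partial_y .
$$
Then $\nabla_{e_1}e_1=ke_0$ and $\nabla_{e_2}e_2=k(e_0-e_1)$. Write $\partial_1,\partial_2$ for $\partial_t,\partial_s$, and put $c_1=e^{2kt}$ and $c_2=2$. The fields $\tau_a=\nabla_{\partial_a}(c_a\partial_aX)$, $a=1,2$, are
$$
\tau_1=ke^{2kt}(e_0+2e_1),\qquad\tau_2=2ke^{2kt}(e_0-e_1).
$$
For a small $\alpha>0$, define
\begin{gather*}
P_0=\alpha e^{2kt}(\cos\alpha\,e_1+\sin\alpha\,e_3),\qquad P_1=\alpha e^{2kt}(\cos\alpha\,e_1+\sin\alpha\,e_0),\\
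P_2=2(\tau_1+\tau_2)-P_0-P_1=e^{2kt}\big(6k\,e_0+O(\alpha)\big),\qquad Y_a=(\tau_a-P_a)/c_a .
\end{gather*}

Consider the points $(t,s)=\delta(i,j)$, where $i,j$ are integers, not both odd. Such a point has type $0$ if both are even, type $1$ if $i$ is odd, and type $2$ if $j$ is odd. Place a vertex at $X(t,s)$ for type $0$, and at $\exp_{X(t,s)}(\frac12\delta^2Y_a)$ for type $a=1,2$. Join each vertex of type $a$ to its two neighbours in the direction $\partial_a$, which have type $0$. The weight of such an edge is the value of $c_a$ at the midpoint of the parameter interval.

We compare tangent vectors at a vertex with those at $X(t,s)$ by parallel transport. The forces are smooth even functions of $\delta$. Taylor expansion gives $\delta^2(\tau_a-c_aY_a)$ for the leading term at a vertex of type $a$, and $\delta^2\sum_a(\tau_a+c_aY_a)$ at a vertex of type $0$. So the force at a vertex of type $l$ is
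\begin{equation}\label{force}
\delta^2P_l+O(\delta^4),\qquad l=0,1,2 .
\end{equation}
Here and below, the errors in $\delta$ are uniform on compact sets, for fixed $\alpha$.

\medskip
\noindent\emph{The angles.} Write $\hat P_l=P_l/|P_l|$. Both $\hat P_0$ and $\hat P_a$ make the constant angle $\theta_a$ with $e_a$, where $\theta_1=\alpha$ and $\theta_2=\pi/2$. Consider an edge in the direction $\partial_a$, oriented by increasing parameter. Let $\delta'=\pm\delta$ be the increment of the parameter from its end of type $0$ to its end of type $a$. Its velocities at these two ends are
$$
\partial_aX+\tfrac12\delta'(Y_a\pm\nabla_{\partial_a}\partial_aX)+O(\delta^2),
$$
with the upper sign at the end of type $0$. Let $\perp$ denote the component orthogonal to $e_a$; then $c_a(\nabla_{\partial_a}\partial_aX)^\perp=\tau_a^\perp$. If $\vartheta_0$ and $\vartheta_a$ are the angles between the edge and the forces at its ends, \eqref{force} gives
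$$
\cos\vartheta_0-\cos\vartheta_a=\frac{\delta'}{2c_a|\partial_aX|}\Big(\la\hat P_0^\perp,2\tau_a-P_a\ra+\la\hat P_a^\perp,P_a\ra\Big)+O(\delta^2).
$$
The bracket equals $\alpha e^{2kt}\sin^2\alpha$ for $a=1$, and $e^{2kt}(-4k+6k+O(\alpha))$ for $a=2$. Therefore, up to $O(\delta^2)$,
\begin{equation}\label{angles}
|\vartheta_0-\vartheta_1|=\tfrac12\delta\,\alpha\sin\alpha,\qquad|\vartheta_0-\vartheta_2|=\delta e^{kt}\big(\tfrac12k+O(\alpha)\big).
\end{equation}

\medskip
\noindent\emph{The index form.} Let $v=e^{-kt}\varphi(t,s)$, where $\varphi\ge0$ is smooth and compactly supported. Keep only the part of the network over a rectangle which contains the support of $\varphi$ well inside it, and whose corners have type $0$. At each vertex let $V$ be $v$ times the unit vector along the force. The truncation changes forces only where $v=0$, so any field with these values is admissible.

Suppose for the moment that, on every edge, the normal components of the forces at the two ends have the same direction after parallel transport. We can then take $V=v(\cos\vartheta\,T+\sin\vartheta\,n)$ on the edge, where $T$ is the unit tangent, $n$ is a parallel unit normal, and $v$ and $\vartheta$ are interpolated linearly. An edge of length $\ell$ contributes
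\begin{equation}\label{ideal}
c_e\int_0^1\big(\dot v^2+v^2\dot\vartheta^2-\ell^2v^2\sin^2\vartheta\big)
\end{equation}
to \eqref{I1}. The sum of the quantities \eqref{ideal} is defined whether or not our supposition holds; call it $I_\delta$. Each cell, of area $4\delta^2$, accounts for two edges in each direction. By \eqref{angles},
\begin{align*}
\lim_{\delta\to0}2I_\delta&=\iint\Big(e^{2kt}v_t^2+2v_s^2+e^{2kt}v^2\big(\tfrac12k^2-2+O(\alpha)\big)\Big)\,dt\,ds\\
&=\iint\Big(\varphi_t^2+2e^{-2kt}\varphi_s^2+\big(\tfrac32k^2-2+O(\alpha)\big)\varphi^2\Big)\,dt\,ds ,
\end{align*}
where the term $O(\alpha)$ is a constant. Since $k^2<4/3$, the coefficient of $\varphi^2$ is negative for small $\alpha$. The integral is then negative for $\varphi=\varphi_1(t)\varphi_2(s)$, if we first spread out $\varphi_1$ and then $\varphi_2$. Thus $I_\delta<0$ for small $\delta$. It remains to arrange that the supposition holds up to an arbitrarily small error.

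\medskip
\noindent\emph{The mirrors.} Let $b$ be a vertex of type $1$ or $2$, and consider one of its two edges. Let $n_b$ be the unit vector along the normal component of the force at $b$. Let $n$ be the corresponding vector at the other end, computed before the truncation and transported to $b$. The reflection in the hyperplane orthogonal to $\omega=(n-n_b)/|n-n_b|$ takes $n_b$ to $n$.

We check the hypotheses of Lemma \ref{lem:mirror}. The vector $\omega$ is normal to the edge, and $\la\omega,n_b\ra<0$. The force at $b$ is a positive combination of the initial vectors of the two edges. So $\omega$ has negative inner product with the initial vector of the other edge, as required.

As $\delta\to0$, the pair $(n,n_b)$ tends to $(e_3,e_0)$ for type $1$, and to $(e_1,e_0)+O(\alpha)$ for type $2$. So, if $\alpha$ and $\delta$ are small, $\omega$ makes an angle close to $\pi/4$ with $\partial_\rho$. The geodesic from $b$ in the direction $-\omega$ lies in the cone over a geodesic of $\Sigma$, which is locally a unit sphere with polar distance $\rho$. Follow it for the distance $d$, up to the point $z$ where $\rho$ is least. If the angle is exactly $\pi/4$ and $\rho(b)=r$, spherical trigonometry gives
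$$
\sin\rho(z)=\frac{\sin r}{\sqrt2}<\frac{\sin r}{\sqrt{2\cos^2r+\sin^2r}}=\sin d .
$$
Hence $0<\rho(z)<d$ for all our edges, once $\alpha$ and then $\delta$ are fixed small enough.

We next smooth the apex. In \eqref{conemetric}, let $\rho$ range over $(-R,R)$, and replace $\sin\rho$ by a constant multiple of the convolution of $|\sin\rho|$ with a narrow even mollifier. The new function $f$ is positive and satisfies $f''\ge-f$. For the right constant it equals $|\sin\rho|$ outside a small neighbourhood of $0$, and $f(0)$ is as small as we wish. By Lemma \ref{lem:warp} and \eqref{fit}, the network and all the segments from $b$ to $z$ lift to a regular ball $N_0$ of radius $R$, in which $d(p,z)<d$.

Now apply Lemma \ref{lem:mirror} to the vertices of types $1$ and $2$, one after another, replacing each $b$ by $b'$ and keeping the weights. The hypotheses persist, because the vertices not yet treated, their edges and their points $z$ lie in $N_0$, which remains totally geodesic. For the same reason, later steps do not affect the edges already treated.

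In the final ball, the lengths of the edges and their angles with the forces are as close as we wish to the original ones. Parallel transport along each edge now matches the normal directions of the forces, up to an error as small as we wish. So there is an admissible field with $I^1$ arbitrarily close to $I_\delta<0$, and Proposition \ref{prop:B} completes the proof.
\end{proof}

\begin{remark}
The domains obtained in this way are products of a sphere and a torus. Their dimensions, and those of the targets, are large and depend on $R$. We do not know the optimal radius when either dimension is fixed. For targets of dimension at least $2$ it lies between $R_*$ and $\pi/4$, by Theorem \ref{thm:gen} and Example \ref{ex}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AOO} R. Ambrosie, C. Oniciuc and Y.-L. Ou, \emph{Biharmonic homogeneous polynomial maps between spheres}, arXiv:2205.13175.

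\bibitem{BFO} P. Baird, A. Fardoun and S. Ouakkas, \emph{Liouville-type theorems for biharmonic maps between Riemannian manifolds}, Adv. Calc. Var. 3 (2010), 49--68.

\bibitem{BK} P. Baird and D. Kamissoko, \emph{On constructing biharmonic maps and metrics}, Ann. Global Anal. Geom. 23 (2003), 65--75.

\bibitem{BO} P. Baird and Y.-L. Ou, \emph{Biharmonic conformal maps in dimension four and equations of Yamabe-type}, arXiv:1707.03326.

\bibitem{BH} C. B\"ar and B. Hanke, \emph{Local flexibility for open partial differential relations}, Comm. Pure Appl. Math. 75 (2022), 1377--1415.

\bibitem{BON} R. L. Bishop and B. O'Neill, \emph{Manifolds of negative curvature}, Trans. Amer. Math. Soc. 145 (1969), 1--49.

\bibitem{BL} V. Branding and Y. Luo, \emph{A nonexistence theorem for proper biharmonic maps into general Riemannian manifolds}, J. Geom. Phys. 148 (2020), 103557.

\bibitem{CMO} R. Caddeo, S. Montaldo and C. Oniciuc, \emph{Biharmonic submanifolds in spheres}, Israel J. Math. 130 (2002), 109--123.

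\bibitem{Ch} H. I. Choi, \emph{On the Liouville theorem for harmonic maps}, Proc. Amer. Math. Soc. 85 (1982), 91--94.

\bibitem{Go} W. B. Gordon, \emph{Convex functions and harmonic maps}, Proc. Amer. Math. Soc. 33 (1972), 433--437.

\bibitem{Hel} F. H\'elein, \emph{Harmonic maps, conservation laws and moving frames}, Cambridge Tracts in Mathematics 150, Cambridge University Press, 2002.

\bibitem{He} S. Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem{HKW} S. Hildebrandt, H. Kaul and K.-O. Widman, \emph{An existence theorem for harmonic mappings of Riemannian manifolds}, Acta Math. 138 (1977), 1--16.

\bibitem{JK} W. J\"ager and H. Kaul, \emph{Uniqueness and stability of harmonic maps and their Jacobi fields}, Manuscripta Math. 28 (1979), 269--291.

\bibitem{Ji} G. Y. Jiang, \emph{2-harmonic maps and their first and second variational formulas}, Chinese Ann. Math. Ser. A 7 (1986), 389--402.

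\bibitem{Jo} J. Jost, \emph{Harmonic mappings between Riemannian manifolds}, Proc. Centre Math. Anal. 4, Australian National University, 1984.

\bibitem{LO} E. Loubeau and C. Oniciuc, \emph{On the biharmonic and harmonic indices of the Hopf map}, Trans. Amer. Math. Soc. 359 (2007), 5239--5256.

\bibitem{Lu} Y. Luo, \emph{Remarks on the nonexistence of biharmonic maps}, Arch. Math. 107 (2016), 191--200.

\bibitem{MR} S. Montaldo and A. Ratto, \emph{A general approach to equivariant biharmonic maps}, arXiv:1109.6207.

\bibitem{NUG} N. Nakauchi, H. Urakawa and S. Gudmundsson, \emph{Biharmonic maps into a Riemannian manifold of non-positive curvature}, Geom. Dedicata 169 (2014), 263--272.

\bibitem{Ur} H. Urakawa, \emph{Biharmonic maps into symmetric spaces and integrable systems}, arXiv:1101.3152.

\bibitem{Vi} M. Vieira, \emph{Biharmonic hypersurfaces in hemispheres}, Illinois J. Math. 66 (2022).

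\end{thebibliography}

\end{document}
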